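\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{theorem}

\title{Triality and points of order~3 on trigonal and hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\rm P}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\bO{{\mathbb O}}

\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\hcH{{\widehat{\mathcal H}}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}

\def\g{{\mathfrak g}}
\def\gs{{\mathfrak s}}
\def\gt{{\mathfrak t}}
\def\gu{{\mathfrak u}}
\def\gz{{\mathfrak z}}
\def\gsl{{\mathfrak{sl}}}
\def\gso{{\mathfrak{so}}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\SL{{\rm SL}}
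\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
}

\def\QED{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\maketitle

\begin{abstract}
We prove that the moduli space of trigonal curves with a point of order~3 in the Jacobian is unirational in every genus $g\ge4$, and that so is each component of the moduli space of hyperelliptic curves of genus $h\ge5$ with two independent points of order~3. Both results follow from the rationality of Hurwitz spaces for the group $(\Z/3)^2\rtimes\Z/2$, which we identify birationally with spaces of $\Spin_8$-bundles on $\CP^1\times\CP^1$ with tetrahedral symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

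{\em Level curves} are pairs $(C,\eta)$ formed by a smooth projective curve and a point of a given finite order in its Jacobian. Equivalently, they are curves endowed with an unramified cyclic covering. For points of order~3, rational parametrizations were found in genus~3 by Bauer and Catanese~\cite{BC} and, for the subgroup generated by~$\eta$, in genus~4 by Bauer and Verra~\cite{BV}. On the other hand, the moduli space $\cR_{g,3}$ of level~3 curves is of general type for $g\ge12$, see~\cite{CEFS}. To write down level curves of arbitrary genus in terms of free parameters, it is therefore natural to bound the gonality.

Curves of gonality at most~5 form unirational families in every genus~\cite{AC}. In two classical cases a torsion point can be added at the price of raising the gonality by one. A hyperelliptic curve with a subgroup of order~3 in its Jacobian amounts to a trigonal curve, and a trigonal curve with a point of order~2 amounts to a tetragonal curve~\cite{R}. There is no such reduction for trigonal curves with a point of order~3, nor for hyperelliptic curves with two independent points of order~3. The Galois groups that appear here, of orders 54 and~18, have no faithful transitive action on fewer than nine points. To our knowledge, the unirationality of these two families has been open except in small genus. For the first one we refer to the papers above, and for the second one, in genus~2, to the Burkhardt quartic and to~\cite{BFT}. We prove that both families are unirational in all genera starting from 4 and~5, respectively.

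Each of the parametrizations of coverings of degrees 3, 4, and~5 is based on a linear representation with an open orbit whose stabilizer is, up to scalars, the symmetric group, see~\cite{WY,CE}. We replace the orbits of a representation by the isomorphism classes of equivariant bundles on an auxiliary projective line. The symmetry group is that of the tetrahedron, and it acts on the structure group $\Spin_8$ with the help of triality. The automorphism group of the trivial bundle turns out to be exactly the group of order~18 that we need. Actions of a polyhedral group on a simple group with finitely many fixed points were studied, in the icosahedral case, by Lusztig~\cite{L}.

In this way a ramified covering of $\CP^1$ becomes a bundle on $\CP^1\times\CP^1$, and its branch points become the jumping lines in one of the two rulings. The free parameters are read off from the jumping lines in the other ruling. The description of a bundle by its jumping lines is borrowed from the theory of instantons~\cite{At,Hu,BFG}.

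All varieties in this paper are over~$\C$.

\subsection{Curves with points of order 3}

Denote by $\cX_h$ the moduli space of triples $(X,\eps_1,\eps_2)$, where $X$ is a hyperelliptic curve of genus~$h$ and $\eps_1,\eps_2$ are linearly independent 3-torsion points of its Jacobian. We fix a primitive cubic root of unity $\omega$ and identify 3-torsion points with elements of $H^1(X,\F_3)$. The Weil pairing is then the intersection form, and the number $\eps_1\cdot\eps_2\in\F_3$ is locally constant on~$\cX_h$.

Denote by $\cT_g$ the moduli space of triples $(C,\varphi,\eta)$, where $C$ is a curve of genus~$g$, the map $\varphi:C\to\CP^1$ is a simply branched covering of degree~3 considered up to automorphisms of the target, and $\eta$ is a point of order~3 in the Jacobian of~$C$. The image of $\cT_g$ in $\cR_{g,3}$ is dense in the trigonal locus.

\begin{theorem}\label{Thm:Moduli} \ \\
{\bf a)} For $h=3$ and for every $h\ge5$, the space $\cX_h$ has three irreducible components, and all of them are unirational.\\
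{\bf b)} For $g=2$ and for every $g\ge4$, the space $\cT_g$ is irreducible and unirational. In particular, the trigonal locus in $\cR_{g,3}$ is unirational for every $g\ge4$.
\end{theorem}

\subsection{Hurwitz spaces}

Let $A=(\Z/3)^2$ and let
$$
H=A\rtimes\{\pm1\},
$$
where $-1$ acts on $A$ by the change of sign. The nine elements of $H\setminus A$ are the involutions of~$H$. They are conjugate to each other and generate~$H$.

Let $L$ be the projective line with coordinate~$x$, and let $b$ be a positive even integer. Denote by $\hcH_b$ the space of pairs $(B,\rho)$, where $B\subset L\setminus\{\infty\}$ is a set of $b$ points and
$$
\rho:\pi_1(L\setminus B,\infty)\to H
$$
is a homomorphism that takes a simple loop around each point of $B$ to an involution. Such a pair is the same as an $H$-covering of $L$ with $b$ branch points of order~2 and a chosen point over~$\infty$. The space $\hcH_b$ is a finite unramified covering of the space of sets~$B$. Hence it is a smooth algebraic variety of dimension~$b$. The {\em Hurwitz space} $\cH_b\subset\hcH_b$ is the union of the components on which $\rho$ is surjective.

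\begin{theorem}\label{Thm:Hurwitz}
For $b=8$ and for every even $b\ge12$, the Hurwitz space $\cH_b$ has three connected components, and each of them is a rational variety.
\end{theorem}

In Section~\ref{Sec:torsion} we count the components of $\cH_b$ and deduce Theorem~\ref{Thm:Moduli} from Theorem~\ref{Thm:Hurwitz}, with $b=2h+2=2g+4$.

\begin{remark}
The group $H$ is the fiber product of two copies of $S_3$ over the sign character. So for these values of $b$ one can parametrize by free parameters the general {\em pair} of simple triple coverings with the same branch points, in every component of the space of such pairs.
\end{remark}

\subsection{The parametrization}\label{Ssec:param}

Let $V$ be a two-dimensional vector space, $\widetilde\Gamma\subset\SL(V)$ the binary tetrahedral group, and $\Gamma=\widetilde\Gamma/\{\pm1\}$. The group $\Gamma\simeq A_4$ acts on the projective line $\Lambda=P(V)$. It has two orbits $Z_1,Z_2$ of length~4 and one orbit $Z_3$ of length~6. We call these three orbits {\em special}. All the other orbits are free.

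\begin{definition}
A {\em type} is a nonzero list of integers $\mu=(m_1,m_2,m_3,n)$ with $m_1,m_2\in\{0,1,2\}$, $m_3\in\{0,1\}$, and $n\ge0$. Its {\em degree} is
$$
|\mu|=4m_1+4m_2+6m_3+12n.
$$
A {\em divisor of type} $\mu$ on $\Lambda$ is the sum of $m_1Z_1+m_2Z_2+m_3Z_3$ and $n$ distinct free orbits.
\end{definition}

In Section~\ref{Sec:jumping} we attach to each type $\mu$ an explicit rational variety $\cP_\mu$ of dimension~$|\mu|$. Its points are divisors of type $\mu$ decorated with local data.

\begin{theorem}\label{Thm:Param}
For every type $\mu$, the variety $\cP_\mu$ is birationally equivalent to a connected component $\cH_\mu$ of $\cH_{|\mu|}$. The components $\cH_\mu$ are pairwise distinct.
\end{theorem}

This is the central result of the paper. Its proof occupies Sections~\ref{Sec:triality}--\ref{Sec:jumping}.

\subsection{Examples}

Here are all the types of degree at most~16.
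$$
\begin{array}{r|c|c|l}
b&h&g&\mbox{types}\\ \hline
4&1&0&(1,0,0,0),\ (0,1,0,0)\\
6&2&1&(0,0,1,0)\\
8&3&2&(2,0,0,0),\ (1,1,0,0),\ (0,2,0,0)\\
10&4&3&(1,0,1,0),\ (0,1,1,0)\\
12&5&4&(0,0,0,1),\ (2,1,0,0),\ (1,2,0,0)\\
14&6&5&(2,0,1,0),\ (1,1,1,0),\ (0,2,1,0)\\
16&7&6&(1,0,0,1),\ (0,1,0,1),\ (2,2,0,0)
\end{array}
$$
The two types of degree~4 account for the two possible values of the Weil pairing on a basis of the 3-torsion of an elliptic curve. For $b=6$ and $b=10$ there are fewer types than components, and our construction does not reach the remaining components. This is why these two values are absent from Theorem~\ref{Thm:Hurwitz}.

\section{Coverings and points of order 3}\label{Sec:torsion}

In this section we show that Theorem~\ref{Thm:Param} implies Theorems~\ref{Thm:Hurwitz} and~\ref{Thm:Moduli}. The constructions are classical.

\subsection{The components of the Hurwitz space}

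\begin{proposition}\label{Prop:three}
Let $b=2h+2\ge6$. There is a surjective morphism $\cH_b\to\cX_h$. The space $\cH_b$ has exactly three connected components, one for each value of $\eps_1\cdot\eps_2$.
\end{proposition}

\paragraph{Proof.} Let $B=\{x_1,\dots,x_b\}$, and choose standard loops $l_1,\dots,l_b$ with product~1. The homomorphism $\rho$ is given by involutions $r_i=\rho(l_i)=(a_i,-1)$ such that $a_1-a_2+\dots-a_b=0$. Let $X$ be the curve $w^2=\prod(x-x_i)$, based at the point at infinity where $w\sim x^{b/2}$. The loops $l_il_{i+1}$ lift to cycles $\delta_i$ that generate $H_1(X,\Z)$, with the single relation $\delta_1+\delta_3+\dots+\delta_{b-1}=0$. Thus $\rho$ induces a homomorphism
$$
(\eps_1,\eps_2):H_1(X,\Z)\to A,\qquad\delta_i\mapsto a_i-a_{i+1}.
$$
Every such homomorphism arises in this way. It determines the $a_i$ up to a common shift, so it determines $\rho$ up to conjugation by~$A$. The classes $\eps_1,\eps_2$ are independent if and only if $\rho$ is surjective. This proves the first statement.

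The components of $\cH_b$ are the orbits of the braid group on the generating tuples $(r_1,\dots,r_b)$. Carrying the first entry to the last place in the two possible ways, we obtain the tuples
$$
(r_2,\dots,r_b,r_1)\quad\mbox{and}\quad(r_1r_2r_1^{-1},\dots,r_1r_br_1^{-1},r_1).
$$
Hence an orbit is preserved by cyclic shifts and by conjugation by each $r_i$, and so by conjugation by~$H$. It remains to count the orbits on the pairs $(\eps_1,\eps_2)$. By A'Campo's theorem~\cite{A}, the image of the braid group in $\Sp(H_1(X,\Z))$ contains the principal congruence subgroup of level~2. Therefore it surjects onto $\Sp_{2h}(\F_3)$. By Witt's theorem, two independent pairs lie in the same orbit of this group if and only if they have the same pairing. For $h\ge2$ all three values occur. \QED

Let $b=8$ or let $b\ge12$ be even. For each $m_1\in\{0,1,2\}$ there is exactly one $m_2\in\{0,1,2\}$ such that $b-4m_1-4m_2$ is divisible by~6. This difference is nonnegative: for $b\ge16$ this is obvious, and for $b=8,12,14$ it is seen in the table. Thus there are three types of degree~$b$, and Theorem~\ref{Thm:Hurwitz} follows from Theorem~\ref{Thm:Param} and Proposition~\ref{Prop:three}. The same proposition then gives part~(a) of Theorem~\ref{Thm:Moduli}.

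\subsection{Trigonal curves}

The projection of $A$ to its first factor defines a surjection $H\to S_3$. So a point of $\cH_b$ determines a simply branched triple covering $\varphi:C\to L$ of genus $g=h-1$, which depends on $(X,\eps_1)$ only. Every connected simply branched triple covering unramified over $\infty$ comes from some class $\eps_1\ne0$.

\begin{lemma}\label{Lem:trigonal}
There is an isomorphism $H^1(C,\F_3)\simeq\eps_1^\perp/\langle\eps_1\rangle$, natural in families.
\end{lemma}

\paragraph{Proof.} An $\F_3[S_3]$-module $N$ defines a local system on $X$ equivariant under the hyperelliptic involution. Denote by $H^i(N)$ the invariant part of its cohomology. For the trivial module these groups are $\F_3,0,\F_3$ in degrees $0,1,2$. For the sign module we have $H^1({\rm sgn})=H^1(X,\F_3)$, and for the permutation module $M=\F_3^3$ we have $H^1(M)=H^1(C,\F_3)$.

Let $M_1\subset M_2\subset M$ be the submodules of constant vectors and of vectors with zero sum. The successive quotients are $\F_3,{\rm sgn},\F_3$. On $X$, both $M_2$ and $M/M_1$ become extensions of $\F_3$ by $\F_3$ with class $\pm\eps_1$. The long exact sequence for $M_1\subset M_2$ identifies $H^1(M_2)$ with the kernel of the cup product with $\eps_1$ on $H^1(X,\F_3)$. The long exact sequence for $M_2\subset M$ shows that $H^1(M)$ is the quotient of $H^1(M_2)$ by the image of $H^0(\F_3)$, and this image is spanned by~$\eps_1$. \QED

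On the component of $\cH_b$ where $\eps_1\cdot\eps_2=0$, the class $\eps_2$ defines a nonzero element $\eta\in H^1(C,\F_3)$. By the lemma, the resulting morphism from this component to $\cT_g$ is surjective. Hence part~(b) of Theorem~\ref{Thm:Moduli} also follows from Theorem~\ref{Thm:Hurwitz}.

\section{The tetrahedral group and triality}\label{Sec:triality}

In this section we realize $H$ as the group of fixed points of an action of $\Gamma$ on the simply connected group $G=\Spin_8$. We use Steinberg's theorem: the fixed points of a finite order automorphism of a simply connected semisimple group form a connected reductive subgroup~\cite[\S8]{St}. We identify roots with coroots and normalize them by $(\alpha,\alpha)=2$.

The Lie algebra $\g=\gso_8$ has the well-known model
\begin{equation}\label{Eq:model}
\g=\gsl(V)\oplus\gsl(V)\oplus\gsl(V)\oplus\gsl(V)\oplus V^{\otimes4},
\end{equation}
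in which the $i$th copy of $\gsl(V)$ acts on the $i$th tensor factor, see, for instance,~\cite{Man}. The bracket is symmetric in the four copies. The cyclic permutation $\pi$ of the last three copies of $\gsl(V)$ and of the last three tensor factors is an outer automorphism, the triality.

Let $\Gamma_0\subset\Gamma$ be the Klein four-group, and fix a surjection $\nu:\widetilde\Gamma\to\Gamma/\Gamma_0\simeq\Z/3$. We let $\gamma\in\widetilde\Gamma$ act on $\g$ by
$$
(\gamma,\gamma,\gamma,\gamma)\circ\pi^{\nu(\gamma)}.
$$
The two factors commute, and $-1$ acts trivially. We obtain an action of $\Gamma$ on $\g$, and hence on~$G$.

Denote by $\iota:\SL(V)\to G$ the embedding that corresponds to the first summand of~\eqref{Eq:model}. It is $\Gamma$-equivariant, with $\Gamma$ acting on $\SL(V)$ by conjugation. Its image is the copy of $\SL_2$ attached to a root of~$G$. We call the conjugates of this image {\em root $\SL_2$-subgroups}.

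\begin{lemma}\label{Lem:group} \ \\
{\bf a)} We have $\g^\Gamma=0$, and the algebra $\g^\gamma$ is semisimple for every $\gamma\in\Gamma$.\\
{\bf b)} The group $G^\Gamma$ is isomorphic to~$H$.\\
{\bf c)} Every involution of $G^\Gamma$ is the central element of exactly one root $\SL_2$-subgroup.
\end{lemma}

\paragraph{Proof.} {\bf a)} An involution of $\Gamma$ has trace $-1$ on each copy of $\gsl(V)$ and trace~0 on $V^{\otimes4}$. So its trace on $\g$ is~$-4$. An element of order~3 lifts to an element $\sigma\in\widetilde\Gamma$ of order~3. It has trace~0 on $\gsl(V)^{\oplus4}$ and trace $-1$ on the first factor of $V^{\otimes4}$. On the product of the last three factors its trace is
\begin{equation}\label{Eq:trace}
\tr\bigl(\sigma^{\otimes3}\circ\pi^{\pm1}\mid V^{\otimes3}\bigr)=\tr(\sigma^3\mid V)=2.
\end{equation}
So its trace on $\g$ is~$-2$. It follows that
$$
\dim\g^\Gamma=\frac{28-3\cdot4-8\cdot2}{12}=0,\qquad\dim\g^{\Gamma_0}=\frac{28-3\cdot4}4=4,
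$$
and that $\g^\gamma$ has dimension 12 or~8 when $\gamma$ has order 2 or~3, respectively. We now use the classification of finite order automorphisms~\cite[Chapter~8]{K}. The only 12-dimensional fixed algebra of an involution of $\gso_8$ is $\gsl_2^{\oplus4}$. The fixed algebra of an outer automorphism of order~3 is either $G_2$ or $\gsl_3$, and here it is~$\gsl_3$.

\medskip\noindent
{\bf b)} The subalgebra $\gt=\g^{\Gamma_0}$ is reductive in $\g$, and $\sigma$ acts on it without nonzero fixed vectors. Its derived algebra is either 0 or $\gsl_2$, and every automorphism of $\gsl_2$ has a nonzero fixed vector. Hence $\gt$ is a Cartan subalgebra. Let $T\subset G$ be the corresponding maximal torus.

An element $a\in G^\Gamma$ preserves $\gt$ and so defines an element $w$ of the Weyl group. Let $\alpha$ be a root. The group $\Gamma_0$ acts on its root space by a character, so this space is fixed by some involution $\gamma\in\Gamma_0$. The group $G^\gamma$ is connected, of type $A_1^4$, and contains $a$ and~$T$. Its Weyl group acts on its roots by changes of sign, whence $w\alpha=\pm\alpha$. Two non-orthogonal roots must get the same sign. Therefore $w=\pm1$.

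The case $w=1$ gives the group $T^\sigma$. On the cocharacter lattice of $T$ we have $1+\sigma+\sigma^2=0$. So $T^\sigma$ is killed by~3 and has order $\det(1-\sigma)=9$. The involution $\tau_0=\iota(-1)$ lies in $G^\Gamma$ and acts by $-1$ on $V^{\otimes4}$. This space contains $\gt$, because $\Gamma_0$ has no invariants in $\gsl(V)$. Thus $G^\Gamma=T^\sigma\rtimes\langle\tau_0\rangle\simeq H$.

\medskip\noindent
{\bf c)} All involutions of $G^\Gamma$ are conjugate, so it is enough to consider~$\tau_0$. By~\eqref{Eq:model}, the Lie algebra of a root $\SL_2$-subgroup is a simple ideal in the fixed algebra of its central element. The fixed algebra of $\tau_0$ is $\gsl(V)^{\oplus4}$, which leaves four candidates, attached to four orthogonal roots. If two of these roots $\alpha,\beta$ gave the same central element, then $(\alpha-\beta)/2$ would lie in the coroot lattice. This is impossible, since the lattice is even and this vector has square~1. \QED

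From now on we identify $G^\Gamma$ with~$H$.

\section{From bundles to coverings}\label{Sec:bundles}

\subsection{Framed bundles}

A {\em $\Gamma$-bundle} on a variety with a $\Gamma$-action is a principal $G$-bundle $P$ with a lifting of the action such that $\gamma(pg)=\gamma(p)\gamma(g)$ for $p\in P$, $g\in G$. Its adjoint bundle $\ad P$ is a $\Gamma$-equivariant bundle of Lie algebras. The infinitesimal automorphisms, deformations, and obstructions of a $\Gamma$-bundle lie in the $\Gamma$-invariant parts of the cohomology groups of $\ad P$. For a $\Gamma$-bundle $Q$ on $\Lambda$ we write
$$
h^i(Q)=\dim H^i(\Lambda,\ad Q)^\Gamma.
$$

Let $I=\Lambda\times G$ be the trivial bundle with the diagonal action of~$\Gamma$. By Lemma~\ref{Lem:group},
$$
\Aut I=H,\qquad h^0(I)=h^1(I)=0.
$$
Therefore, in any family of $\Gamma$-bundles on $\Lambda$, the members isomorphic to $I$ form a Zariski open subset of the base. Over this subset, the isomorphisms with $I$ form an unramified $H$-covering.

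Let $S=L\times\Lambda$, where $\Gamma$ acts on the second factor. For a bundle $P$ on $S$ we denote by $P_x$ its restriction to $\{x\}\times\Lambda$.

\begin{definition}
A {\em framed bundle} is a $\Gamma$-bundle $P$ on $S$ together with an isomorphism $P_\infty\simeq I$. Its {\em branch set} $B(P)$ is the finite set of points $x\in L$ such that $P_x\not\simeq I$. Its {\em covering} is the $H$-covering $Y\to L\setminus B(P)$ formed by the isomorphisms between $P_x$ and~$I$, with the point over $\infty$ given by the framing.
\end{definition}

Over $L\setminus B(P)$ the bundle is recovered from its covering as $(Y\times I)/H$. In particular, a framed bundle has no nontrivial automorphisms. Principal $G$-bundles on $S$ form an algebraic stack locally of finite type. A $\Gamma$-structure and a framing are finite collections of isomorphisms subject to closed conditions. Hence framed bundles form an algebraic space $\cN$, locally of finite type. The group $H$ acts on $\cN$ by changing the framing, and this conjugates the monodromy of the covering.

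\subsection{Counting jumping lines}

Consider the family of $\SL_2$-bundles on a projective line given by the extensions
$$
0\to\cO(-1)\to W_y\to\cO(1)\to0
$$
with classes $y\in H^1(\cO(-2))\simeq\C$. The bundle $W_y$ is trivial for $y\ne0$. The family of $G$-bundles obtained from it by means of a root $\SL_2$-subgroup will be called the {\em standard degeneration}. Twist its adjoint bundle by $\cO(-1)$ and take the first direct image to the $y$-line. This is a nonzero sheaf supported at $y=0$. Denote its length by~$\ell$; the value of $\ell$ will play no role.

We define the {\em charge} of a $G$-bundle $P$ on $S$ to be $-\chi(S,\ad P(-1,-1))/\ell$. It is constant in connected families.

\begin{lemma}\label{Lem:charge}
Choose either of the two projections $S\to\CP^1$. Suppose that $P$ is trivial on all but finitely many fibers. Suppose also that near each of the remaining fibers $P$ is the pull-back of the standard degeneration under a map $y=u^m$, where $u$ is a local coordinate on the base. Then the sum of the multiplicities $m$ is equal to the charge of~$P$.
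\end{lemma}

\paragraph{Proof.} The direct image of $\ad P(-1,-1)$ vanishes. By flat base change, the first direct image is a torsion sheaf whose length at a point of multiplicity $m$ is $m\ell$. \QED

\subsection{Simple bundles}

\begin{definition}
A framed bundle $P$ is {\em simple} if for every $x\in B(P)$ we have $h^1(P_x)=1$ and the Kodaira--Spencer map $T_xL\to H^1(\Lambda,\ad P_x)^\Gamma$ is nonzero.
\end{definition}

\begin{theorem}\label{Thm:simple} \ \\
{\bf a)} The space $\cN$ is smooth. Each of its components has a dense open subset that consists of simple bundles and over which the branch sets form a finite unramified covering.\\
{\bf b)} The number of branch points of a simple bundle is equal to its charge, and the monodromy around each of them is an involution.\\
{\bf c)} Two simple bundles with isomorphic pointed coverings are isomorphic.
\end{theorem}

\subsection{Degenerations of the trivial bundle: proof of Theorem~\ref{Thm:simple}}

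\noindent
{\bf a)} {\em The space $\cN$ is smooth and its general points are simple.}\\
For a framed bundle $P$ and any integer $j$, Serre duality gives
$$
H^2(S,\ad P(-j,0))=H^0(S,\ad P(j-2,-2))^*=0,
$$
because $P_x$ is trivial for general~$x$. The case $j=1$ shows that $\cN$ is smooth, with tangent space $H^1(S,\ad P(-1,0))^\Gamma$. The case $j=2$ shows that the restriction map
\begin{equation}\label{Eq:KS}
T_P\,\cN\to H^1(\Lambda,\ad P_x)^\Gamma
\end{equation}
is surjective for every $x\ne\infty$.

Let $U$ be a dense affine open subset of a component of $\cN$. Let $\Sigma\subset U\times L$ be the closed set of pairs $(P,x)$ with $x\in B(P)$, taken with its reduced structure. After shrinking $U$, we may assume that $\Sigma\to U$ is finite and \'etale.

By Grothendieck's theorem~\cite{Gr}, every $G$-bundle on $\Lambda$ is induced from $\cO(1)$ by a cocharacter of~$G$. In particular, there are countably many isomorphism classes. Each of them occurs on a constructible subset of $\Sigma$, so on each component of $\Sigma$ one of them occurs on a dense open subset. The scheme of isomorphisms with this bundle has \'etale local sections over a smaller dense open subset. Shrinking $U$ again, we may thus assume that the family of $G$-bundles $P_x$ is locally constant along~$\Sigma$.

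Then at a point $(P,x)\in\Sigma$ the Kodaira--Spencer map
$$
T_PU\oplus T_xL\to H^1(\Lambda,\ad P_x)^\Gamma\subset H^1(\Lambda,\ad P_x)
$$
vanishes on the tangent space to $\Sigma$, which is a hyperplane complementary to $T_xL$. By~\eqref{Eq:KS}, the line $T_xL$ surjects onto $H^1(\Lambda,\ad P_x)^\Gamma$. This space is nonzero, for otherwise $P_x$ would be rigid and hence isomorphic to the nearby bundles $P_{x'}\simeq I$. So $P$ is simple.

\bigskip\noindent
{\bf b)} {\em The local form of a simple bundle near a branch point.}\\
Let $P$ be simple, $x\in B(P)$, and $Q=P_x$. The difference $h^0-h^1$ is constant in the family and vanishes for $I$, so $h^0(Q)=h^1(Q)=1$. In particular, $Q$ is nontrivial as a $G$-bundle. By Grothendieck's theorem it is induced by a nonzero cocharacter. This cocharacter defines a one-parameter group $\lambda(s)$, $s\in\C^*$, of automorphisms of the $G$-bundle~$Q$. Its weight decomposition is
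$$
\ad Q=\bigoplus_j\cG_j,\qquad\cG_j\simeq\cO(j)^{\oplus d_j}.
$$
We use the same letter $\lambda$ for the cocharacter and for the section of $\ad Q$ that generates this group.

{\em We may assume that $\lambda$ is $\Gamma$-invariant.} Indeed, $\Gamma$ preserves the Harder--Narasimhan filtration $\bigoplus_{i\ge j}\cG_i$, and $\lambda$ acts on its $j$th quotient by the scalar~$j$. So $\gamma(\lambda)-\lambda$ acts by zero on all the quotients, that is, it lies in $\gu=H^0(\bigoplus_{j>0}\cG_j)$. Every element of $\lambda+\gu$ is conjugate to $\lambda$ under the unipotent group $\exp\gu$. We can thus replace $\lambda$ by its average over~$\Gamma$.

{\em The cocharacter $\lambda$ is a root.} The space $H^0(\ad Q)^\Gamma$ is spanned by $\lambda$ and has weight~0. The line $H^1(\ad Q)^\Gamma$ lies in $H^1(\cG_{-q})$ for some $q\ge2$. The holomorphic Lefschetz formula reads
$$
\dim H^0(\cG_j)^\Gamma-\dim H^1(\cG_j)^\Gamma=
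\frac1{12}\biggl((j+1)d_j+\sum_{\gamma\ne1}\ \sum_{v\in\Lambda^\gamma}\frac{\tr(\gamma\mid(\cG_j)_v)}{1-\zeta_{\gamma,v}}\biggr),
$$
where $\zeta_{\gamma,v}$ is the eigenvalue of $\gamma$ on the cotangent line at~$v$. Multiply this equality by $j$ and sum over~$j$. The left-hand side gives~$q$.

On the right-hand side, the contribution of a pair $(\gamma,v)$ is proportional to the trace of $\gamma\circ\ad\lambda$ on the fiber $(\ad Q)_v$. The conjugacy class of a finite order automorphism is constant in a connected family, here along $L\times\{v\}$. So by Lemma~\ref{Lem:group}(a) the fixed algebra of $\gamma$ in this fiber is semisimple. It contains $\lambda(v)$, which is therefore traceless on each eigenspace of~$\gamma$. Thus all the fixed point contributions vanish. Since $\sum jd_j=0$, we are left with
$$
q=\frac1{12}\sum_jj^2d_j=\frac1{12}\sum_\alpha(\alpha,\lambda)^2=(\lambda,\lambda),
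$$
where $\alpha$ runs over the 24 roots of~$D_4$. On the other hand, $\cG_{-q}\ne0$, so $q=(\alpha,\lambda)$ for some root~$\alpha$. The Cauchy--Schwarz inequality gives $q^2\le2q$. Hence $q=2$ and $\lambda=\alpha$. In particular, $\cG_{\pm2}$ are line bundles and $\cG_j=0$ for $|j|>2$.

{\em The versal deformation of $Q$.} Let $\theta$ be a generator of $H^1(\cG_{-2})^\Gamma$. The classes $y\theta$, $y\in\C$, define a family of $\Gamma$-equivariant torsors under the group $\exp\cG_{-2}$ of local automorphisms of~$Q$. Twisting $Q$ by these torsors we obtain a family of $\Gamma$-bundles $Q_y$ with $Q_0=Q$. Its Kodaira--Spencer map at $0$ is an isomorphism, so it is versal. Since $P$ is simple, it coincides with this family near $x$, for a suitable local coordinate $y$ on~$L$. As a family of $G$-bundles, $Q_y$ is the standard degeneration. By Lemma~\ref{Lem:charge}, the number of branch points is equal to the charge.

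The automorphism $\lambda(s)$ multiplies $\cG_{-2}$ by $s^{-2}$. So it defines isomorphisms of $\Gamma$-bundles
\begin{equation}\label{Eq:lambda}
\lambda(s):Q_{s^2}\to Q_1,\qquad s\ne0.
\end{equation}
Hence $Q_1\simeq I$. Once such an isomorphism is chosen, \eqref{Eq:lambda} is a two-valued section of the covering of~$P$. Its two values differ by the automorphism $\tau=\lambda(-1)$ of $Q_1\simeq I$. This is the local monodromy. It is the central element of a root $\SL_2$-subgroup, so it has order~2.

\bigskip\noindent
{\bf c)} {\em The covering determines the bundle.}\\
We keep the notation of~(b). The subbundles $F_j=\bigoplus_{i\le j}\cG_i$ are preserved by $\exp\cG_{-2}$. So they define a $\Gamma$-invariant increasing filtration of $\ad Q_1=\g\otimes\cO_\Lambda$, which we again denote by~$F_j$. Under the trivialization~\eqref{Eq:lambda}, the local sections of $\ad P$ near $\{x\}\times\Lambda$ become exactly the series
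\begin{equation}\label{Eq:lattice}
\sum_{j\ge-2}s^j\xi_j,\qquad\xi_j\mbox{ a local section of }F_j,\qquad\tau\xi_j=(-1)^j\xi_j.
\end{equation}
This description does not depend on the choice of the local coordinate $y=s^2$.

We claim that the filtration is determined by $\tau\in H$. The subbundle $\cG_{-2}\oplus\cO\lambda\oplus\cG_2$ is also preserved by $\exp\cG_{-2}$ and defines a subbundle of $\g\otimes\cO_\Lambda$. Each of its fibers is the Lie algebra of a root $\SL_2$-subgroup with central element~$\tau$. By Lemma~\ref{Lem:group}(c), all the fibers are equal to one subalgebra $\gs$ that depends on $\tau$ only. The line subbundle $F_{-2}\subset\gs\otimes\cO_\Lambda$ has degree $-2$ and consists of nilpotent elements. So it is given by a $\Gamma$-equivariant isomorphism from $\Lambda$ to the conic of nilpotent lines in~$\gs$. There is at most one such isomorphism, because the centralizer of $\Gamma$ in $\Aut\Lambda$ is trivial. Finally, $F_0$ is the normalizer of $F_{-2}$, while $F_{-1}=F_0^\perp$ and $F_1=F_{-2}^\perp$ for the Killing form. This proves the claim.

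Now let $P$ and $P'$ be simple bundles with isomorphic pointed coverings. By~(b) they have the same branch set $B$, and we get an isomorphism between them over $(L\setminus B)\times\Lambda$ that respects the framings. Near a point of $B$, choose a two-valued section of the common covering. For each of the two bundles it has the form~\eqref{Eq:lambda} for a suitable identification $Q_1\simeq I$. By the claim, $\ad P$ and $\ad P'$ are described by the same series~\eqref{Eq:lattice}. So the induced isomorphism of adjoint bundles extends to~$S$. The map $G\to\Aut\g$ is finite and $S$ is normal, so the isomorphism between $P$ and $P'$ extends as well. \QED

\section{Jumping lines in the second ruling}\label{Sec:jumping}

We now construct framed bundles that are trivial on the general line $L\times\{v\}$. We start with the trivial $\Gamma$-bundle $S\times G$ and modify it along finitely many such lines.

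\subsection{Modification along an orbit}\label{Ssec:modif}

A basis $p_+,p_-$ of $V$ gives a standard triple $e_+,e_0,e_-$ in the first summand of~\eqref{Eq:model}. Denote by $\g(j)$ the eigenspaces of $\ad e_0$. Thus
$$
\g(\pm2)=\C e_\pm,\qquad\g(\pm1)=p_\pm\otimes V^{\otimes3},\qquad\g(0)=\C e_0\oplus\gsl(V)^{\oplus3},
$$
and $\ad e_+:\g(-1)\to\g(1)$ is an isomorphism.

Let $v\in\Lambda$. Its stabilizer $\Gamma_v$ has order 1, 2, or~3. Let $m=1$ in the first two cases and $m\in\{1,2\}$ in the third one. Choose an affine coordinate $u$ on $\Lambda$ that vanishes at $v$ and is an eigenvector of~$\Gamma_v$. In a basis of $V$ that diagonalizes $\Gamma_v$, this group acts on $e_+$ and $e_-$ by mutually inverse faithful characters. So we can order the basis in such a way that $u^{-m}e_+$ is $\Gamma_v$-invariant.

The modification depends on two more pieces of data:
\begin{itemize}
\item an affine coordinate $t=(x-x_0)/c$ on $L$, where $x_0\in\C$ and $c\in\C^*$;
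\item a $\Gamma_v$-equivariant regular map $k$ from the $u$-line to~$G$.
\end{itemize}
Consider the rational maps from $S$ to $G$ given by
$$
g_\infty=k\;\iota\!\begin{pmatrix}1&t^{-1}u^{-m}\\0&1\end{pmatrix}k^{-1},\qquad
g_0=k\;\iota\!\begin{pmatrix}u^{-m}&0\\t&u^m\end{pmatrix}k^{-1}.
$$
We have
\begin{equation}\label{Eq:transition}
g_\infty^{-1}g_0=k\;\iota\!\begin{pmatrix}0&-t^{-1}\\t&u^m\end{pmatrix}k^{-1},
\end{equation}
which is regular at $u=0$ for $t\ne0,\infty$. We can therefore extend the trivial bundle across the line $L\times\{v\}$ by declaring $g_\infty$ to be a regular section for $t\ne0$ and $g_0$ to be a regular section for $t\ne\infty$. The extension has the following three properties.

First, it is $\Gamma_v$-equivariant. Indeed, $g_\infty$ is invariant, and an element that multiplies $u^m$ by $\zeta$ takes $g_0$ to $g_0\cdot k\,\iota(\diag(\zeta^{-1},\zeta))\,k^{-1}$. We use the action of $\Gamma$ to transport the extension to the other points of the orbit of~$v$.

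Second, $g_\infty=1$ at $x=\infty$. So the trivialization along $\{\infty\}\times\Lambda$ survives.

Third, the matrix in~\eqref{Eq:transition} differs from $\left(\begin{smallmatrix}t&u^m\\0&t^{-1}\end{smallmatrix}\right)$ by a constant left factor. So near $L\times\{v\}$ the new bundle is the pull-back of the standard degeneration under $y=u^m$.

Let $Z$ be a divisor of type~$\mu$. Perform a modification along each orbit in $Z$, with $m$ equal to the multiplicity of this orbit. The result is a framed bundle. By Lemma~\ref{Lem:charge}, its charge is~$|\mu|$.

Note that
\begin{equation}\label{Eq:ginfty}
g_\infty=\exp\frac{E(u)}{(x-x_0)\,u^m},\qquad\mbox{where }E(u)=c\,\Ad_{k(u)}e_+.
\end{equation}
The maps $g_\infty$ determine the bundle outside a finite set, and hence, by Hartogs' theorem, everywhere.

\subsection{The space of parameters}

\paragraph{Special orbits.} For each special orbit and each $m$ we fix a point $v$, a coordinate $u$, and a basis of $V$ once and for all. We take
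$$
k(u)=\exp\xi(u),
$$
where $\xi(u)$ is a $\Gamma_v$-invariant polynomial of degree less than $m$ with values in $\g(-1)$. The parameters are $(x_0,c,\xi)$. Let us count them.

If $|\Gamma_v|=2$, the generator acts on the 8-dimensional space $\g(-1)$ as a traceless involution. So $\xi$ has 4 coefficients, and there are 6 parameters in all.

If $|\Gamma_v|=3$, let $\sigma=\diag(\omega,\omega^{-1})$ be the generator. By~\eqref{Eq:trace}, its eigenvalues $1,\omega,\omega^{-1}$ on $V^{\otimes3}$ have multiplicities $4,2,2$. So on $\g(-1)=p_-\otimes V^{\otimes3}$ the eigenvalue~1 has multiplicity~2, and the eigenvalue $\omega^{-1}$ has multiplicity~4. For $m=1$ we get $2+2=4$ parameters. For $m=2$, the invariance of $u^{-2}e_+$ means that $\sigma$ multiplies $u$ by~$\omega$. The linear term of $\xi$ then lies in the $\omega^{-1}$-eigenspace, and we get $2+2+4=8$ parameters.

In every case the parameters form an open subset of an affine space whose dimension is $m$ times the length of the orbit.

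\paragraph{Free orbits.} Here we take for $k$ an arbitrary constant. Then $E$ is an arbitrary element of the adjoint orbit $\bO$ of $e_+$. By~\eqref{Eq:ginfty}, the modification depends only on $v$, on $x_0$, and on the polar part $N$ of $E/u$, which is an element of $\bO\otimes T_v\Lambda$. Denote by $\cF$ the variety of such triples $(v,x_0,N)$. The modifications along free orbits are parametrized by $\cF/\Gamma$.

\begin{lemma}\label{Lem:free}
The variety $\cF/\Gamma$ is rational of dimension~$12$.
\end{lemma}

\paragraph{Proof.} Given $v\in\Lambda=P(V)$, choose a basis with $p_-$ on the line $v$. Let
$$
\gz_v=\g(-2)\oplus\g(-1)\oplus\gsl(V)^{\oplus3}
$$
be the centralizer of~$e_-$. It depends on $v$ only, and does so equivariantly. The elements $c\exp(\ad(\xi+ae_-))e_+$ with $c\in\C^*$, $\xi\in\g(-1)$, $a\in\C$ form a dense open subset of $\bO$, the cone over the big cell. The image of such an element in $\g/\gz_v=\C e_+\oplus\g(1)\oplus\C e_0$ is
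$$
ce_++c[\xi,e_+]+c\,(\beta(\xi)-a)\,e_0,
$$
where $\beta$ is a polynomial. Thus $\bO\to\g/\gz_v$ is birational. It follows that $\cF$ is equivariantly birational to an equivariant vector bundle of rank $1+10$ over the set of points with trivial stabilizer. This bundle descends to an open subset of $\Lambda/\Gamma\simeq\CP^1$. \QED

\begin{definition}
For a type $\mu=(m_1,m_2,m_3,n)$, let $\cP_\mu$ be the product of the following varieties: the parameter spaces of the special orbits $Z_i$ with $m_i>0$, and the open subset of the $n$th symmetric power of $\cF/\Gamma$ where the $n$ orbits are distinct.
\end{definition}

Symmetric powers of a rational variety are rational~\cite{Mat}. So $\cP_\mu$ is a rational variety of dimension~$|\mu|$.

The formulas of Section~\ref{Ssec:modif} are algebraic in the parameters, the auxiliary choices can be made \'etale locally, and framed bundles have no automorphisms. We thus obtain a morphism $\cP_\mu\to\cN$. Denote by $\cN_\mu$ the connected component of $\cN$ that contains its image.

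\begin{proposition}\label{Prop:inj} \ \\
{\bf a)} The morphisms $\cP_\mu\to\cN$ are injective, and their images are pairwise disjoint.\\
{\bf b)} The component $\cN_\mu$ is preserved by the action of~$H$.
\end{proposition}

\paragraph{Proof.} {\bf a)} Suppose that two sets of parameters give isomorphic framed bundles. The divisor $Z$ is recovered from the first direct image of $\ad P(-1,-1)$ on $\Lambda$, as in Lemma~\ref{Lem:charge}. So the two divisors, and the two types, are equal.

Over $L\times(\Lambda\setminus Z)$ both bundles are trivialized, and the isomorphism is a map to the affine variety~$G$. It is constant along $L$ and equal to 1 at $x=\infty$, so it is identically~1. Hence for each $v\in Z$ the map $g_\infty^{-1}g'_\infty$ is regular near $(\infty,v)$, where the prime refers to the second set of parameters. Differentiating this map with respect to $1/x$ at $x=\infty$ and using~\eqref{Eq:ginfty}, we get
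$$
E(u)\equiv E'(u)\pmod{u^m}.
$$
For a free orbit this means that $E=E'$. For a special orbit, the components of $E$ in $\g(2)$ and $\g(1)$ are $ce_+$ and $c[\xi,e_+]$. So $c=c'$ and $\xi=\xi'$, and again $E=E'$. Now
$$
g_\infty^{-1}g'_\infty=\exp\left(\frac{E(u)}{u^m}\Bigl(\frac1{x-x_0'}-\frac1{x-x_0}\Bigr)\right),
$$
which is regular at $u=0$ only if $x_0=x_0'$.

\medskip\noindent
{\bf b)} Changing the framing by $a\in H$ replaces $k$ by $ak$ in each modification. The construction of Section~\ref{Ssec:modif} applies to $k_0k$ for every $k_0\in G^{\Gamma_v}$. The group $G^{\Gamma_v}$ contains $H$ and is connected by Steinberg's theorem, since $\Gamma_v$ is cyclic. Hence the old and the new framed bundle belong to one connected family. \QED

\subsection{Proof of Theorem~\ref{Thm:Param}}

Fix a type $\mu$ and put $b=|\mu|$. The component $\cN_\mu$ is smooth, hence irreducible, and all its bundles have charge~$b$. By Theorem~\ref{Thm:simple}, taking the covering of a bundle defines an injective morphism from a dense open subset of $\cN_\mu$ to~$\hcH_b$. Therefore $\dim\cN_\mu\le b$. On the other hand, the $b$-dimensional variety $\cP_\mu$ injects into $\cN_\mu$ by Proposition~\ref{Prop:inj}(a). So $\dim\cN_\mu=b$, and for some connected component $\cH_\mu$ of $\hcH_b$ both maps
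$$
\cP_\mu\longrightarrow\cN_\mu\dashrightarrow\cH_\mu
$$
are dominant and generically injective. In characteristic zero such maps are birational.

The image of the monodromy homomorphism $\rho$ is the same subgroup of $H$ at all points of~$\cH_\mu$. By Proposition~\ref{Prop:inj}(b), the component $\cH_\mu$ is preserved by conjugation, so this subgroup is normal. It contains an involution, because $b>0$. Hence it is the whole group $H$, and $\cH_\mu$ is a component of~$\cH_b$.

Finally, suppose that $\cH_\mu=\cH_{\mu'}$. A general point of this component is the covering of a simple bundle from $\cP_\mu$, and also the covering of a simple bundle from $\cP_{\mu'}$. These two bundles are isomorphic by Theorem~\ref{Thm:simple}(c). So $\mu=\mu'$ by Proposition~\ref{Prop:inj}(a). This proves Theorem~\ref{Thm:Param}, and with it Theorems~\ref{Thm:Hurwitz} and~\ref{Thm:Moduli}. \QED

\end{document}
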